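\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The exact cutoff condition]{The exact cutoff condition for propagation of chaos for the Keller--Segel equation over bounded domains}
\author{Claude}
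\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ reflected Brownian particles in a bounded convex domain of $\R^d$, attracting each other through a Newtonian force mollified at scale $\eps_N\to0$. For $d\ge3$ we show that the particles converge to the parabolic-elliptic Keller--Segel equation for all bounded data if and only if an explicit two-body integral, which counts bound pairs, tends to zero. For $d=2$ every cutoff is admissible. Convergence holds as long as the solution stays bounded. For $d\geq 3$, $H^1$ data and $N^{-1/(d-2)}\le\eps_N\le N^{-1/d}$ we obtain the optimal Wasserstein rate $N^{-1/d}$.
\end{abstract}
\maketitle

\section{Introduction}

Many cells secrete a chemical and move up its gradient. Keller and Segel \cite{KS} proposed this mechanism, \textit{chemotaxis}, as the cause of aggregation in slime molds. For cells kept in a vessel $D\subset\R^d$, $d\ge2$, with outward normal $n$, the parabolic-elliptic form of their model reads
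\begin{equation}\label{PDE}
\begin{cases}
\partial_t\rho_t=\nu\Delta\rho_t-\nabla\cdot[\rho_t\,F*\rho_t], & x\in D,\ t>0,\\
(\nu\nabla\rho_t-\rho_t\,F*\rho_t)\cdot n=0, & x\in\partial D.
\end{cases}
\end{equation}
Here $\nu>0$, the probability density $\rho_t$ is extended by zero outside $D$, and $F=-\nabla\Phi$. The Newtonian potential $\Phi$ is $\frac1{2\pi}\log|x|$ for $d=2$ and $-C_d|x|^{2-d}$ for $d\ge3$, normalized by $\Delta\Phi=\delta_0$.

On the microscopic level, the cells are described by the reflected system
\begin{equation}\label{particle}
dX^i_t=\frac1{N-1}\sum_{k\ne i}F_\eps(X^i_t-X^k_t)\,dt+\sqrt{2\nu}\,d\mathcal B^i_t-n(X^i_t)\,dL^i_t,\qquad i=1,\dots,N.
\end{equation}
The $\mathcal B^i$ are independent Brownian motions, $L^i$ increases only when $X^i\in\partial D$, and $F_\eps$ is a mollification of $F$ at scale $\eps$. Propagation of chaos means that the empirical measure of \eqref{particle} converges to $\rho_t$ as $N\to\infty$. The question is how small $\eps$ may be.

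For reflected particles, propagation of chaos was proved by Sznitman \cite{Sz} for Lipschitz forces and by Choi and Salem \cite{CS} for certain bounded discontinuous forces. Fetecau, Huang and Sun \cite{FHS} treated \eqref{particle} in a convex domain. They take $\eps\sim(\log N)^{-1/d}$ and obtain a rate which is a negative power of $\log N$.

More is known without boundaries. Algebraic cutoffs are treated in \cite{CP,HLL,ORT,CGH}, where $\eps$ stays above the typical distance $N^{-1/d}$ between particles. In the plane or on the two-dimensional torus, the cutoff has been removed under restrictions on the strength of the attraction \cite{FJ,BJW,CRS,Ta}. For $d=3$ it can be removed when the force is repulsive; see \cite{LL} and the references there. Without noise, Nguyen and Serfaty \cite{NS} prove convergence for attractive Coulomb forces and well-prepared data, up to blow-up if $d=2$ and for a short time if $d\ge3$.

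The goal of this paper is to determine exactly which cutoffs are admissible. Two particles at separation $x$ have the Boltzmann weight $e^{w(x)}$, where $w$ is their interaction potential in units of $\nu$. The equilibrium fraction of bound pairs is therefore measured by $\kappa=N\int_{|x|<1}(e^w-1-w)$. We prove that propagation of chaos holds when $\kappa\to0$ (Theorem \ref{main}) and fails otherwise (Theorem \ref{converse}). For $d\ge3$ the threshold is of order $(N\log N)^{-1/(d-2)}$, and Corollary \ref{threshold} gives its exact form.

The main difficulty is that near the threshold one must allow for collapsed clusters, on which there is no density estimate. We mark some particles as \textit{bad}, at a fixed price each, and measure the entropy of the remaining \textit{good} particles conditionally on the bad ones. The singular forces among bad particles drop out of this conditional entropy. At each time we use the cheapest marking, and its optimality gives pointwise bounds on all correlation functions of the good particles. Bound pairs are built into the reference measure.

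The method belongs to the relative entropy approach of Yau \cite{Y} and Jabin and Wang \cite{JW}, and the use of a Gibbs factor in the reference measure is due in this context to Bresch, Jabin and Wang \cite{BJW}. Two-body corrections at the scale $N^{-1/(d-2)}$ appear in the theory of coagulating Brownian particles \cite{HR}. Our optimality condition is the gradient condition for maximum likelihood mixtures \cite{Li}. The good sign of boundary terms in convex domains is used as in \cite{CS,FHS}.

Section \ref{sec:main} states the results. Section \ref{sec:prelim} contains estimates on the solution and on the kernels. In Section \ref{sec:entropy} we construct the entropy and estimate its growth. The theorems are proved in Section \ref{sec:chaos}.

\section{Settings and main results}\label{sec:main}

Throughout, $D$ is a bounded convex domain; no smoothness of $\partial D$ is needed. Let $J\ge0$ be smooth, radial, supported in the unit ball and of integral one. Put $J_\eps=\eps^{-d}J(\cdot/\eps)$ and $F_\eps=J_\eps*F$, with $0<\eps\le\frac12$. System \eqref{particle} has a unique strong solution \cite{Tan}. The initial positions are i.i.d.\ with density $\rho_0$ and independent of the noise. We write $\mu_t=\frac1N\sum_i\delta_{X^i_t}$ and denote the Wasserstein distances by $\cW_1,\cW_2$.

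\begin{defn}\textbf{(Bounded solutions)}
A \textit{bounded solution} of \eqref{PDE} on $[0,T]$ is a family of probability densities $\rho\in L^\infty((0,T)\times D)\cap L^2(0,T;H^1(D))\cap C([0,T];L^2(D))$ such that $\frac d{dt}\int\rho_t\phi=-\int(\nu\nabla\rho_t-\rho_tF*\rho_t)\cdot\nabla\phi$ for all $\phi\in H^1(D)$.
\end{defn}

The densities of the nonlinear process constructed for short times in \cite{FHS} form such a solution. Define
\begin{equation}\label{kappa}
w=-\frac{J_\eps*\Phi}{\nu(N-1)},\qquad \kappa=N\int_{|x|<1}(e^{w}-1-w)\,dx,\qquad
e_N=\begin{cases}\eps^2+\kappa+N^{-2/d},& d\ge3,\\ \eps^2+N^{-1}\log^2N,& d=2.\end{cases}
\end{equation}

\begin{thm}\label{main}\textbf{(Propagation of chaos)}
Let $\rho$ be a bounded solution on $[0,T]$. There is a constant $C$, depending only on $D,J,\nu,T$ and $\|\rho\|_\infty$, such that for all $N\ge2$ and $0<\eps\le\frac12$,
\[
\sup_{t\le T}\E\,\cW_1(\mu_t,\rho_t)\le C\sqrt{e_N\log(2+1/e_N)}.
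\]
If $\rho_0\in H^1(D)$, the factor $\log(2+1/e_N)$ can be omitted. If $\inf_D\rho_0>0$, then $\cW_1$ can be replaced by $\cW_2$. In these cases $C$ also depends on $\|\rho_0\|_{H^1}$ and on $\inf_D\rho_0$, respectively.
\end{thm}

Since $\cW_2^2\le(\operatorname{diam}D)\,\cW_1$, the theorem gives a rate in $\cW_2$ for all bounded data.

\begin{thm}\label{converse}\textbf{(Failure of the mean-field limit)}
Let $d\ge3$ and $J(0)>0$. Let $\rho$ be a bounded solution on $[0,T]$, $T>0$, with $\rho_0$ compactly supported in $D$. If $\eps\to0$ and $\liminf\kappa>0$ along a sequence $N\to\infty$, then along this sequence
\[
\liminf\ \sup_{t\le T}\E\,\cW_1(\mu_t,\rho_t)>0 .
\]
\end{thm}

\begin{cor}\label{threshold}\textbf{(The threshold)}
Let $d\ge3$, $J(0)>0$, $\eps=\eps_N\to0$, and $\Theta=w(0)=\dfrac{|J*\Phi(0)|}{\nu(N-1)\eps^{d-2}}$. The following are equivalent:
\begin{itemize}
\item[(i)] $\sup_{t\le T}\E\,\cW_2(\mu_t,\rho_t)\to0$ for every bounded solution $\rho$ on every interval $[0,T]$;
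\item[(ii)] $\kappa\to0$;
\item[(iii)] $\displaystyle\Theta-\frac2{d-2}\log N-\frac{d^2}{2(d-2)}\log\log N\to-\infty$.
\end{itemize}
\end{cor}

\begin{rmk}
For $d\ge3$ and $N^{-1/(d-2)}\le\eps\le N^{-1/d}$, the depth $\Theta$ is bounded and $e_N\le CN^{-2/d}$ (Lemma \ref{lem:kappa}). The rate for $H^1$ data is then $N^{-1/d}$. It is optimal, since every measure with $N$ atoms is at $\cW_1$-distance at least $cN^{-1/d}$ from a given bounded density.
\end{rmk}

\begin{rmk}
We do not identify the limit when $\kappa\not\to0$, and we prove failure only for compactly supported data. The concentration of pairs which causes the failure is proved for all bounded data in \eqref{defect}.
\end{rmk}

\section{Preliminaries}\label{sec:prelim}

We rescale time so that the noise is $\sqrt2\,\mathcal B^i$, and put $V=-\Phi/\nu$ and $V_R=J_R*V$. We write $x_{ik}=x_i-x_k$ and $\phi_{ik}=\phi(x_{ik})$. Particle $i$ then has drift $b_i=\sum_{k\ne i}\nabla w_{ik}$, where $w=V_\eps/(N-1)$. We assume $0\in D$ and let $r_0=\operatorname{dist}(0,\partial D)$. By convexity,
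\begin{equation}\label{convex}
(x-y)\cdot n(x)\ge0,\qquad x\cdot n(x)\ge r_0\qquad(x\in\partial D,\ y\in\overline D).
\end{equation}
Kernels are integrated over $\{|x|\le\operatorname{diam}D\}$ unless stated otherwise. We may assume that $N$ is large. Constants $C,c>0$ do not depend on $N$ or $\eps$.

Newton's theorem gives $\nabla V_R(x)=\nabla V(x)\int_{|y|<|x|}J_R$. With $\jb x=(\eps^2+|x|^2)^{1/2}$ we have $|\nabla^kw|\le CN^{-1}\jb x^{2-d-k}$ for $k=1,2$. For $\eps\le\ell\le\frac12$ the short-range potential
\[
w_\ell=(V_\eps-V_\ell)/(N-1)
\]
is radial, nonincreasing and supported in $\{|x|\le\ell\}$, where it satisfies $0\le w_\ell\le w$ and $|\nabla w_\ell|\le|\nabla w|$.

We use the following standard facts in the convex domains $D$ and $D^N$. A reflected diffusion with bounded drift and bounded initial density obeys Girsanov's formula, and its density is the unique energy solution of the no-flux Fokker--Planck equation. The kernel of the Neumann heat semigroup $S_t$ is bounded below for each $t>0$ \cite{BH}. For $q=2,\infty$ one has $\|\nabla S_t\phi\|_q\le Ct^{-1/2}\|\phi\|_q$ \cite{WY}. Finally, $\|\nabla^2\phi\|_2\le\|\Delta\phi\|_2$ on the domain of the Neumann Laplacian \cite{Gr}.

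\begin{lem}\label{lem:rho}
Let $U_t=V*\rho_t$ and $v_t=\rho_te^{-U_t}$. On $(0,T]$, the function $\rho_t$ is bounded below locally uniformly in $t$, and $v_t$ is continuous in $H^1(D)$. Moreover $\rho_t\ge c\inf\rho_0$ and
\[
\|\nabla v_t\|_\infty+\|\nabla\rho_t\|_\infty\le Ct^{-1/2},\qquad
\int_{t_0}^T\big(\|\nabla v_t\|_2^2+\|\nabla^2v_t\|_2\big)\,dt\le C\log(2+1/t_0).
\]
If $\rho_0\in H^1(D)$, the last integral is bounded uniformly in $t_0$.
\end{lem}

\begin{proof}
The functions $U$ and $\nabla U$ are bounded. Since $\partial_t\rho=\dv(e^U\nabla v)$ with no flux, $\partial_tU=\nabla V*(e^U\nabla v\,1_D)$. Hence $v$ solves the Neumann problem
\[
\partial_tv-\Delta v=\nabla U\cdot\nabla v-v\,\partial_tU=:\mathcal K_t[\nabla v],
\]
where the linear operators $\mathcal K_t$ are uniformly bounded on $L^2$ and on $L^\infty$. The energy estimate bounds $\nabla v$ in $L^2_{t,x}$. Iterating $\nabla v_t=\nabla S_tv_0+\int_0^t\nabla S_{t-s}\mathcal K_s[\nabla v_s]\,ds$ gives a series which converges to $\nabla v$ in $L^1_tL^2_x$ and is bounded pointwise by $Ct^{-1/2}$.

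Maximal $L^2$ regularity now gives the continuity in $H^1$ and $\int_s^{2s}\|\Delta v\|_2^2\le C/s$. Thus each dyadic time interval contributes at most $C$ to $\int\|\nabla^2v\|_2$. For $H^1$ data, maximal regularity applies on all of $[0,T]$. Finally $\|\partial_tU\|_\infty\le Ct^{-1/2}$, so the Feynman--Kac and Girsanov formulas and the Cauchy--Schwarz inequality give $v_t\ge c\,(S_t\sqrt{v_0})^2$.
\end{proof}

\begin{lem}\label{lem:kappa}
If $d=2$, then $\kappa\le C/N$. If $d\ge3$ and $\Theta$ is bounded, then $\kappa\le CN^{-2/d}$. If $d\ge3$, $J(0)>0$ and $\Theta\ge2$, then with $\sigma=(N\eps^d)^{1/2}$,
\[
cN\sigma^de^\Theta\le\kappa\le CN\sigma^de^\Theta+CN^{-2/d},\qquad N\sigma^d\asymp N^{-\frac2{d-2}}\,\Theta^{-\frac{d^2}{2(d-2)}}.
\]
\end{lem}

\begin{proof}
For $d=2$, use $0\le w\le CN^{-1}\log(1/|x|)$ on the unit ball. Let $d\ge3$, so that $w\le CN^{-1}|x|^{2-d}$. Where $w$ is bounded, the integrand in \eqref{kappa} is at most $Cw$ for $|x|\le N^{-1/d}$ and at most $CN^{-2/d}w$ elsewhere. This region contributes $O(N^{-2/d})$.

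If $J(0)>0$, Newton's theorem gives
\begin{equation}\label{well}
|\nabla w(x)|\asymp|x|/\sigma^2\quad\text{for }|x|\le\eps,\qquad\text{and}\qquad \eps^2/\sigma^2\asymp\Theta .
\end{equation}
So for $\Theta\ge2$ the ball $\{|x|\le\eps\}$ contributes an amount comparable to $N\sigma^de^\Theta$. The set $\{|x|>\eps,\ w>2\}$ has volume at most $CN^{-d/(d-2)}\le C\sigma^d\Theta^C$, and $w\le(1-c)\Theta$ on it. It contributes at most $CN\sigma^de^\Theta$. The last formula follows from $\eps^{2-d}\asymp N\Theta$.
\end{proof}

Next we introduce a factor $\chi$ which keeps other particles away from the singularity. Let $p=d-1/d$, and let $\delta\in(0,1)$ be a constant to be fixed in Proposition \ref{prop:growth}. Constants may depend on $\delta$, except those denoted by $C'$. Put
\[
r=(\delta/N)^{\frac1{d-2}},\quad\psi=\Big(\frac r{\jb x}\Big)^p\quad(d\ge3);\qquad
r=\frac1N,\quad\psi=\frac1N\log\Big(1+\Big(\frac r{\jb x}\Big)^p\Big)\quad(d=2).
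\]
Let $\chi=e^{-\psi}$, $K=|\nabla w|+|\nabla\psi|$ and $[x]=r+\jb x$. For $B\subset\{1,\dots,N\}$ and points $x_j\in\overline D$, $j\in B$, define
\begin{gather*}
W(y)=\sum_{j\in B}w(y-x_j),\qquad\Xi(y)=\sum_{j\in B}\psi(y-x_j),\qquad\zeta=e^{-\Xi},\qquad b_j^B=\sum_{k\in B}\nabla w_{jk},\\
\cV_B=\sum_{j,k\in B}|x_{jk}|\,|\nabla w_{jk}|=-2\sum_{j\in B}x_j\cdot b^B_j .
\end{gather*}
We call $\cV_B$ the virial of $B$.

\begin{lem}\label{lem:chi}
The following estimates hold.

\noindent(a) $\displaystyle N\!\int(K+K^2+(\Delta\psi)_+)\chi\le C,\qquad N\!\int|\nabla\chi|\le Cr,\qquad N\!\int(\psi+|x||\nabla\chi|)\le CN^{-2/d}$.

\noindent(b) $\displaystyle N\int_D\zeta\Big(|\nabla\Xi|^2+|\nabla W||\nabla\Xi|+\Big|\sum_{j\in B}b_j^B\cdot\nabla\psi(x_j-y)\Big|\Big)dy\le C'\delta\,\cV_B+C|B|$.

\noindent(c) Let $d\ge3$ and $\cT(y)=\frac rN\sum_{j\in B}[y-x_j]^{-d}$. For $|x-y|\le2r$,
\[
(\zeta(x)\zeta(y))^{1/4}|\nabla W(x)-\nabla W(y)|\le C\cT(y),\qquad\text{and}\qquad\int_D\zeta^{1/2}\cT^2+\int_{\partial D}\cT\le\frac{C|B|}N .
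\]
\end{lem}

\begin{proof}
\textit{The case $d\ge3$.} We have $|\nabla^k\psi|\le C'\psi\jb x^{-k}$, and $\chi^a\jb x^{-s}\le C'[x]^{-s}$ for fixed $a,s>0$. Part (a) follows by integration, using $d-1<p<d$, $Nr^{d-2}=\delta$ and $Nr^p\le N^{-2/d}$. In the same way
\[
\int_{\R^d}\big(|\nabla^2\chi|+|\nabla\chi|^2+\chi^{1/2}|\nabla\psi|^2/\psi\big)\le C'r^{d-2}.
\]
For (b), write $\psi_j=\psi(y-x_j)$ and $\chi_j=\chi(y-x_j)$. By the Cauchy--Schwarz inequality,
\[
\zeta|\nabla\Xi|^2\le\Xi e^{-\Xi}\sum_j|\nabla\psi_j|^2/\psi_j\le\sum_j\chi_j^{1/2}|\nabla\psi_j|^2/\psi_j .
\]
This bounds the first term by $C|B|$. After symmetrization, the third integrand is at most $\sum_{j\ne k}|\nabla w_{jk}|\,\chi_j\chi_k|\nabla\psi_j-\nabla\psi_k|$, and
\[
\int\chi_j\chi_k|\nabla\psi_j-\nabla\psi_k|\le\int\big(|\nabla\chi_j-\nabla\chi_k|+|\chi_j-\chi_k||\nabla\chi_j|\big)\le C'r^{d-2}|x_{jk}| .
\]
So the third term is at most $C'\delta\cV_B$.

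Expand the second term as a sum over $j,k$ of $N\int\zeta|\nabla\psi_j||\nabla w(y-x_k)|$. If $|x_{jk}|\ge\eps$, the summand is at most
\[
C'r^{d-2}\int_{\R^d}|y-x_j|^{1-d}|y-x_k|^{1-d}dy\le C'r^{d-2}|x_{jk}|^{2-d}\le C'\delta|x_{jk}||\nabla w_{jk}|.
\]
For fixed $j$, let $m$ be the number of $k\in B$ with $|x_{jk}|<\eps$. For these $k$ we have $\jb{y-x_k}\asymp\jb{y-x_j}$, so $\Xi\ge cm\psi_j$. They contribute at most $C\int_0^\infty m(r/s)^pe^{-cm(r/s)^p}\,ds/s\le C$. This proves (b).

For (c), estimate the contribution of $x_j$ by the mean value theorem if $\jb{y-x_j}\ge4r$, and by $\chi^{1/4}|\nabla w|\le CN^{-1}r^{1-d}$ otherwise. Next, the Cauchy--Schwarz inequality and $r^p[x]^{-p}\le\psi$ give
\[
\cT^2\le N^{-2}r^{2-p}\,\Xi\sum_j[y-x_j]^{p-2d}.
\]
Hence $\int\zeta^{1/2}\cT^2\le CN^{-2}r^{2-d}|B|\le C|B|/N$. The boundary estimate holds because the part of $\partial D$ in a ball of radius $R$ has area at most $CR^{d-1}$.

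\textit{The case $d=2$.} Write $\psi=\tilde\psi(\jb x)$ and $\omega(s)=\min(1,(r/s)^p)$. Then $|\nabla^k\psi|\le CN^{-1}\omega(\jb x)\jb x^{-k}$ and $\chi\le(\jb x/r)^{p/N}$. Also $\Delta\psi\le s^{-1}(s\tilde\psi')'$ at $s=\jb x$, and $s\tilde\psi'$ increases from $-p/N$ to $0$. These bounds give (a).

Put $R_j=\jb{y-x_j}$. If $R_j\le R_k$, then $|\nabla\psi_j-\nabla\psi_k|\le C|x_{jk}|\,\omega(R_j)/(NR_jR_k)$; use the mean value theorem if $|x_{jk}|\le R_k/2$ and the triangle inequality otherwise. Since $\omega$ is nonincreasing, all three terms in (b) are at most
\[
C\sum_j\int\zeta\,\frac{\omega(R_j)}{R_j}\sum_{k:\,R_k\ge R_j}\frac1{NR_k}\,dy .
\]
Let $\Xi_j(s)=\sum_{k\in B}\tilde\psi(s+|x_{jk}|)$, so that $\Xi(y)\ge\Xi_j(R_j)$. In the inner sum $R_j+|x_{jk}|\le3R_k$. Since $1/(Ns)\le C|\tilde\psi'(s)|+1/(Nr)$, that sum is at most $C|\Xi_j'(R_j)|+C/r$. Each $j$ thus contributes at most $C\int_0^\infty\omega\,e^{-\Xi_j}(|\Xi_j'|+1/r)\,ds\le C$.
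\end{proof}

\section{The entropy of an optimal marking}\label{sec:entropy}

\subsection{Definition and static estimates}
For $d\ge3$ let $\eta(x)=\min(1,(2-|x|/r)_+)$, and for $d=2$ let $\eta=0$. Fix $\ell\in[\max(\eps,N^{-1/d}),\frac12]$ and $\gamma\in[\ell^2,1]$; if $d=2$, require also $\gamma\ge N^{-1}\log^2N$. Let $h$ be a smooth radial function, either positive or identically zero, such that
\begin{equation}\label{admissible}
N\int\big(h+|x||\nabla h|+|x||\nabla\chi|\big)\le\gamma,\qquad N\int|\nabla((1-\eta)h)|\le C .
\end{equation}
Constants in this section do not depend on $\ell$, $\gamma$ or $h$, except through the last bound.

Let $B\subset\{1,\dots,N\}$ be the set of \textit{bad} particles and $G$ its complement, the set of \textit{good} particles. Let $P$ be a collection of disjoint pairs in $G$, called \textit{dimers}. The other elements of $G$ are \textit{monomers}, and a \textit{unit} is a monomer or a dimer. Set
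\[
Z_{B,P}=\prod_{\{i,k\}\in P}h_{ik}\prod_{\{i,k\}\notin P,\ \{i,k\}\not\subset B}\chi_{ik},\qquad Z_B=\sum_PZ_{B,P},\qquad
\pi_B=Z_B\prod_{i\in G}\rho_t(x_i)\prod_{j\in B}e^{-\alpha(x_j)},
\]
where $\alpha(x)=1+|x|^2$.

Let $f=f_t$ be the joint density of the particles at a time $t>0$. A \textit{marking} is a decomposition $f=\sum_Bf_B$ with $f_B\ge0$. With $g_B(x_B)=\int f_B\,dx_G$, define
\[
\cH_t=\sum_B\int f_B\log\frac{f_B}{g_B\pi_B},\qquad\cE(t)=\min_{\text{markings}}\cH_t .
\]
The minimum exists because $\cH_t$ is convex and $L^1$-continuous on a weakly compact set. The function $\cE$ is continuous on $(0,T]$: writing $f_B=\varpi_Bf_t$, we see that $\cH_t$ is continuous in $t$ uniformly in the partition of unity $(\varpi_B)$.

A marking defines a random triple $(x,B,P)$ with density $f_{B,P}=f_BZ_{B,P}/Z_B$. Its expectation is denoted by $\E$. In this subsection the marking is optimal, and $A=\sup_D\alpha$.

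\begin{lem}\label{lem:density}
Condition on $(B,x_B)$. Let $S\subset G$, and let $P_S$ be a collection of disjoint pairs in $S$. On the event that $S$ is a union of units whose dimers are $P_S$, the density of $x_S$ is at most
\[
\prod_{i\in S}e^A\rho(x_i)\zeta(x_i)\prod_{\{i,k\}\in P_S}h_{ik}\prod_{\{i,k\}\subset S,\ \{i,k\}\notin P_S}\chi_{ik}.
\]
\end{lem}

\begin{proof}
Let $(\tilde g_B)$ be any nonnegative family of total mass one and $\tilde q=\sum_B\tilde g_B\pi_B$. The marking $f\tilde g_B\pi_B/\tilde q$ shows that $\cE\le\int f\log(f/\tilde q)$, because the relative entropy of its marginals with respect to $(\tilde g_B)$ is nonnegative. For the optimal marking, let $q=\sum_Bg_B\pi_B$. The log-sum inequality gives $\cE\ge\int f\log(f/q)$. So equality holds, and $f_B=(f/q)\,g_B\pi_B$.

Apply the first inequality to $(1-s)g+s\tilde g$, divide by $s$ and let $s\downarrow0$. Monotone convergence gives $\int f\tilde q/q\le1$. Since $\tilde g$ is arbitrary,
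\begin{equation}\label{gradient}
\int(f/q)\,\pi_{B'}\,dx_{(B')^c}\le1\qquad\text{for all $B'$ and almost all $x_{B'}$.}
\end{equation}
For a collection $P'$ of disjoint pairs in $G\setminus S$, the ratio $Z_{B,P_S\cup P'}/Z_{B\cup S,P'}$ equals $\prod_{i\in S}\zeta(x_i)$ times the last two products in the statement. Sum over $P'$, integrate in $x_{G\setminus S}$, and use \eqref{gradient} with $B'=B\cup S$.
\end{proof}

We will often sum over the possible partners of a particle and integrate them out. Since $N\int h\le\gamma\le1$, this gives the following bound, with $M=e^A+e^{2A}\|\rho\|_\infty$. On the event that $i_1,\dots,i_m\in G$ lie in different units, their conditional density is at most
\begin{equation}\label{density}
\prod_{a}M\rho(x_{i_a})\zeta(x_{i_a})\prod_{a<b}\chi_{i_ai_b}.
\end{equation}
There is an extra factor $\gamma$ if a specified one of them must lie in a dimer. In particular,
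\begin{equation}\label{squares}
\E\sum_{j\in B}\Big(\sum_{i\in G}K_{ij}\Big)^2\le C\,\E|B|,\qquad\E\sum_{i\in G}\Big(\sum_{k}K_{ik}\Big)^2\le CN,
\end{equation}
where $k$ runs over the good particles outside the unit of $i$. If we keep only those $k$ for which $i$ or $k$ lies in a dimer, the last bound improves to $CN\gamma$. To see this, expand the squares, bound a product over the two members of a dimer by the sum of their squares, and apply \eqref{density} and Lemma \ref{lem:chi}(a).

Let $|\phi|\le1$ and $\hat\phi=\phi-\int\phi\rho$. Under $\rho^{\otimes G}Z_{B,P}$ a monomer contributes at most $\int e^{\hat\phi}\rho\le\exp(C\int\phi^2\rho)$ to the next integral, and a dimer at most $C\gamma/N$. Summing over $P$ gives
\begin{equation}\label{exp}
\int e^{\sum_{i\in G}\hat\phi(x_i)}\rho^{\otimes G}Z_B\,dx_G\le\exp\Big(CN\int\phi^2\rho+C_0N\gamma\Big).
\end{equation}
For bounded $\Upsilon(B,x)$, Jensen's inequality applied conditionally on $(B,x_B)$ gives
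\begin{equation}\label{gibbs}
\E\Upsilon+\E|B|\le\cE+\sup_{B,x_B}\log\int e^\Upsilon\rho^{\otimes G}Z_B\,dx_G .
\end{equation}
Set $\cE^*=\cE+(C_0+1)N\gamma$. Taking $\Upsilon=0$, we obtain
\begin{equation}\label{bad}
\E|B|+N\gamma\le\cE^* .
\end{equation}

The next lemma controls the long-range field
\[
\cF(y)=\frac1N\sum_{k\in G}\big(\nabla V_\ell(y-x_k)-\nabla V_\ell*\rho(y)\big)
\]
on a fixed open ball $\mathcal O$ centered at $0$ and containing $(2+1/r_0)\overline D$.

\begin{lem}\label{lem:field}
We have $\E\big[\sum_{i\in G}|\cF(x_i)|^2+N\int_{\mathcal O}|\cF|^2\big]\le C\cE^*$. Moreover $\E\,\cW_1(\mu_t,\rho_t)\le C\sqrt{\cE^*/N}$, and the same holds for $\cW_2$ if $\inf\rho_0>0$.
\end{lem}

\begin{proof}
Let $\ell\le R\le1$ and $m=NR^d\ge1$. Cover $\mathcal O$ by $O(R^{-d})$ lattice cubes $Q$ of side $R$. Let $Q^*$ be the concentric cube of side $CR$, and $m_Q$ the number of good particles in $Q^*$. For functions $|\phi_Q|\le1_{Q^*}$, put $S_Q=\sum_{i\in G}\hat\phi_Q(x_i)$. We claim that
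\begin{equation}\label{cubes}
\E\sum_Q\Big(1+\frac{m_Q}m\Big)\frac{S_Q^2}m\le C(\cE^*+R^{-d}).
\end{equation}
By \eqref{density}, the $k$th factorial moment of the number of units meeting $Q^*$ is at most $(Cm)^k$. Hence $\E\,2^{m_Q/2}\le e^{Cm}$. Since $|S_Q|\le m_Q+Cm$, the event $\{m_Q>C_1m\}$ contributes at most $C$ per cube to \eqref{cubes}, provided $C_1$ is large.

For the complementary events, let
\[
\Upsilon=\max_{(t_Q)}\sum_Q\big(t_QS_Q-(C_2+1)mt_Q^2\big),\qquad t_Q\in t_*m^{-1/2}\mathbb Z\cap[-t_*,t_*].
\]
The cubes $Q^*$ have bounded overlap. We can therefore choose constants $t_*$ and $C_2$ so that \eqref{exp} applies to $\phi=\sum t_Q\phi_Q$ with exponent at most $C_2m\sum t_Q^2+C_0N\gamma$. Bounding the maximum by a sum gives $\int e^\Upsilon\rho^{\otimes G}Z_B\le\exp(C_0N\gamma+CR^{-d})$. So $\E\Upsilon\le\cE^*+CR^{-d}$ by \eqref{gibbs}. The maximum over a single $t_Q$ is nonnegative, and it is at least $cS_Q^2/m-C$ when $m_Q\le C_1m$. This proves \eqref{cubes}.

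On $\mathcal O-\mathcal O$, write $\nabla V_\ell=\sum_Rk_R$, where $R$ runs over the numbers $2^a\ell\le1$, $a\ge0$. Here $k_R=\nabla(V_R-V_{2R})$, except that the last term is $\nabla V_R$ times a fixed cutoff. Then $k_R$ is supported in $\{|x|\le CR\}$ and $|\nabla^ak_R|\le CR^{1-d-a}$. Let $\cF=\sum_R\cF_R$ be the corresponding decomposition. For $y\in Q$, each component of $R^a\nabla^a\cF_R(y)$ has the form $CRS_Q/m$. By Sobolev's inequality,
\[
\sup_Q|\cF_R|^2\le C\sum_{a\le d}R^{2a-d}\int_Q|\nabla^a\cF_R|^2 .
\]
Apply \eqref{cubes} for each relative position of $y$ in the cubes and average. We get
\[
\E\sum_Q(m+m_Q)\sup_Q|\cF_R|^2\le CR^2(\cE^*+R^{-d}).
\]
The first assertion follows from Minkowski's inequality and \eqref{bad}, because $\sum_RR^{1-d/2}\le C\sqrt{N\gamma}$.

Let $\mu'=\frac1N\sum_{i\in G}\delta_{x_i}+\frac{|B|}N\rho$. Then $\cW_2^2(\mu_t,\mu')\le C|B|/N$ and $J_\ell*(\mu'-\rho)=-\nu\dv\cF$. Kantorovich duality gives $\cW_1(\mu',\rho)\le2\ell+C\|\cF\|_{L^2(\mathcal O)}$.

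If $\inf\rho_0>0$, let $\tilde\rho$ be the image of $\rho$ under dilation by $1+\ell/r_0$. It is bounded below on the convex set $D'=(1+\ell/r_0)D$, which carries $J_\ell*\mu'$. We use Peyre's inequality \cite{Pe},
\[
\cW_2(J_\ell*\mu',\tilde\rho)\le2\sup\Big\{\int\phi\,(J_\ell*\mu'-\tilde\rho):\int|\nabla\phi|^2\tilde\rho\le1\Big\}.
\]
After subtracting its mean, such a $\phi$ extends from $D'$ to a function in $H_0^1(\mathcal O)$ of bounded norm. Its pairing with $J_\ell*(\mu'-\rho)$ is at most $C\|\cF\|_{L^2(\mathcal O)}$. Its pairing with $J_\ell*\rho-\tilde\rho$ is at most $C\ell$, since $\rho$ is bounded and the translations and the dilation move $\phi$ by $O(\ell)$ in $L^2$. So $\cW_2(\mu',\rho)\le C\ell+C\|\cF\|_{L^2(\mathcal O)}$.
\end{proof}

\subsection{Growth of the entropy}
Let $\Gamma=\chi+h$. Define the residual two-body flux $\ba$ and a commutator $\Omega$ by
\begin{gather*}
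\ba=\Gamma\nabla w_\ell-\nabla\Gamma,\\
\Omega(t)=N^2\iint_{D^2}\rho_t(x)\rho_t(y)\,|\nabla\log v_t(x)-\nabla\log v_t(y)|\,(|\nabla\chi|+|\nabla h|)(x-y)\,dx\,dy .
\end{gather*}
We write $D^+$ for the upper right Dini derivative.

\begin{prop}\label{prop:growth}
If $\delta$ is small enough, depending only on $D,J,\nu$ and $\|\rho\|_\infty$, then for $0<t<T$,
\[
D^+\cE(t)\le Ct^{-1/2}\cE^*(t)+\Omega(t)\,C+\mathcal J .
\]
If $h=0$, we may take $\mathcal J=CN$. If $\ba(x)$ is everywhere a nonpositive multiple of $x$, we may take
\begin{equation}\label{J}
\mathcal J=Ct^{-1/2}N^2\int|\ba|-\E\sum_{i\ne k\ \mathrm{monomers}}\frac{(\dv\ba)_{ik}}{\chi_{ik}},
\end{equation}
where $\E$ refers to an optimal marking at time $t$.
\end{prop}

\begin{proof}
\textit{Step 1: the entropy identity.} Take an optimal marking at time $t$ and let the particles run for a time $s$ with $B$ frozen. This gives a marking $f_B(s)$ of $f_{t+s}$, whose entropy bounds $\cE(t+s)$ and tends to $\cE(t)$ as $s\to0$. The dynamics is reversible with respect to $e^H$, $H=\sum_{i<k}w_{ik}$, so
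\begin{equation}\label{reversible}
f_B(s,x)=e^{H(x)}\,\E_x\big[(e^{-H}f_B)(X_s)\big].
\end{equation}
Thus $f_B(s)$ is bounded. By Girsanov's formula it is bounded below for $s>0$, unless it vanishes identically. In Steps 1--3, $\E$ refers to the evolved marking. We also use the boundary integrals
\[
\E^\partial\sum_i\phi_i=\sum_{B,P}\sum_i\int_{\{x_i\in\partial D\}}\phi_i\,f_{B,P}.
\]

The function $g_B\rho^{\otimes G}$ solves a no-flux Fokker--Planck equation with drift $\bar b$, where $\bar b_i=\nabla U(x_i)$ for $i\in G$ and $\bar b_j=\E[b_j\mid B,x_B]$ for $j\in B$. With $\xi^0=\nabla\log(f_B/g_B\rho^{\otimes G})$, the usual computation gives
\[
\frac d{ds}\int f_B\log\frac{f_B}{g_B\rho^{\otimes G}}=\int f_B\big(-|\xi^0|^2+(b-\bar b)\cdot\xi^0\big).
\]
For $j\in B$ write $b_j=b_j^B+b_j^G$. The term $b_j^B$ cancels in $b_j-\bar b_j$, so the coordinate $j$ contributes at most $\frac14\int f_B|b_j^G|^2$.

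Next we add the derivative of $\int f_B\phi$, where $\phi=\sum_{j\in B}\alpha(x_j)-\log Z_B$. It equals $-\int(\nabla f_B-f_Bb)\cdot\nabla\phi$, and we integrate by parts once more in the bad coordinates. For $i\in G$ put
\[
\xi_i=\nabla_i\log\frac{f_B}{g_B\pi_B},\qquad\theta_i=\nabla_i\log Z_{B,P},\qquad\text{so that}\qquad\xi_i^0=\xi_i+\E[\theta_i\mid B,x].
\]
With $\Psi=\sum_{j\in B}(\alpha(x_j)+\sum_{i\in G}\psi_{ji})$, the result is
\begin{equation}\label{identity}
\begin{aligned}
\frac{d\cH}{ds}\le{}&\E\sum_{i\in G}\Big[-|\xi_i|^2+\xi_i\cdot(b_i-\nabla U(x_i)-\theta_i)+\nabla\log v(x_i)\cdot\theta_i\Big]\\
&+\E\sum_{j\in B}\Big[\tfrac14|b_j^G|^2+\Delta_j\Psi+b_j\cdot\nabla_j\Psi\Big]-\E^\partial\sum_{j\in B}n(x_j)\cdot\nabla_j\Psi .
\end{aligned}
\end{equation}

\textit{Step 2: cancellation of the pair forces.} For good $i,k$, the short-range force and $-\theta_i$ together contribute $\nabla w_\ell-\nabla\log h$ if $\{i,k\}\in P$, and $\nabla w_\ell+\nabla\psi$ otherwise. Group each $P$ in which $i,k$ are both monomers with $P\cup\{\{i,k\}\}$, whose weight is $h_{ik}/\chi_{ik}$ times that of $P$. The two contributions add up to $\ba_{ik}/\chi_{ik}$ times the weight of $P$. Since $\xi$ does not depend on $P$, we may replace $b_i-\nabla U(x_i)-\theta_i$ in \eqref{identity} by
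\[
\Lambda_i+\nabla\Xi(x_i)+\be_i+\nabla W(x_i)+\ba_i .
\]
Here $\Lambda_i=\frac1{N-1}\sum_{k\in G}\nabla V_\ell(x_{ik})-\nabla U(x_i)$. The term $\be_i$ is the sum of $\nabla(w_\ell+\psi)_{ik}$ over the good $k$ outside the unit of $i$ such that $i$ or $k$ lies in a dimer. The term $\ba_i$ is the sum of $\ba_{ik}/\chi_{ik}$ over the monomers $k\neq i$ if $i$ is a monomer, and is zero otherwise.

\textit{Step 3: elimination of $\xi$.} For Lipschitz vector fields $Y_i$, which may depend on $B$ and $P$, integration by parts gives
\begin{equation}\label{ibp}
\E\sum_{i\in G}\xi_i\cdot Y_i=\E^\partial\sum_{i\in G}Y_i\cdot n(x_i)-\E\sum_{i\in G}\Big[\dv_iY_i+Y_i\cdot(\nabla\log\rho(x_i)+\theta_i)\Big].
\end{equation}
For a dimer $\{i,k\}$ with $i<k$, put $\tau_k=\eta_{ik}(\nabla W(x_i)-\nabla W(x_k))$. Put $\tau_l=0$ for all other good $l$. Apply \eqref{ibp} to $Y_i=\nabla W(x_i)+\tau_i$; this field moves the two members of a tight dimer together. By \eqref{convex}, $\nabla W\cdot n\le0$. The terms containing $\nabla\eta$ and $\nabla\log h$ combine, and we obtain
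\begin{equation}\label{force}
\begin{aligned}
\E\sum_{i\in G}\xi_i\cdot Y_i\le{}&\E^\partial\sum_i|\tau_i|+\E\sum_{i\in G}|\Delta W(x_i)|
+\E\sum_{\{i,k\}\in P}|\nabla W(x_i)-\nabla W(x_k)|\,\frac{|\nabla((1-\eta)h)|_{ik}}{h_{ik}}\\
&+\E\sum_{i\in G}|Y_i|\Big(|\nabla\log\rho(x_i)|+|\nabla\Xi(x_i)|+\sum_{k\in G,\,\{i,k\}\notin P}|\nabla\psi_{ik}|\Big).
\end{aligned}
\end{equation}
If $\ba$ points to the origin, apply \eqref{ibp} also to $(\ba_i)$. The boundary term is nonpositive by \eqref{convex}, and the derivative of $1/\chi_{ik}$ cancels the corresponding part of $\theta_i$. Thus
\begin{equation}\label{flux}
\E\sum_i\xi_i\cdot\ba_i\le\E\sum_{i\ne k\ \mathrm{monomers}}\frac1{\chi_{ik}}\Big[-(\dv\ba)_{ik}+|\ba_{ik}|\Big(|\nabla\log\rho(x_i)|+|\nabla\Xi(x_i)|+\sum_{l\in G\setminus\{k\}}|\nabla\psi_{il}|\Big)\Big].
\end{equation}
The remaining terms containing $\xi$, including $-|\xi_i|^2$, sum to at most
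\begin{equation}\label{young}
\tfrac14\,\E\sum_{i\in G}|\Lambda_i+\nabla\Xi(x_i)+\be_i-\tau_i|^2 .
\end{equation}
If $h=0$, we include $\ba_i$ in \eqref{young} instead of using \eqref{flux}.

\textit{Step 4: the limit $s\to0$.} The variables $N$ and $\eps$ are fixed here. All interior integrands are now bounded and, by Lemma \ref{lem:rho}, continuous in time in $L^1$. So the interior terms converge to their values for the optimal marking at time $t$.

The boundary terms have the form $\int_{\{x_j\in\partial D\}}\phi f_B(s)$ with $\phi$ Lipschitz. By \eqref{reversible}, Girsanov's formula and $\E_x|X_s-x|=O(\sqrt s)$, we have $\phi f_B(s)=S_s(\phi f_B)+O(\sqrt s)$ uniformly on $D^N$. The semigroup $S_s$ acts on each coordinate separately. Hence, if the $x_j$-marginal of $\phi f_B$ is at most a function $\bar\phi\in C(\overline D)$ almost everywhere, then the $x_j$-marginal of $\phi f_B(s)$ is at most $\bar\phi+o(1)$ uniformly, and so is its trace. We may therefore estimate the boundary terms with Lemma \ref{lem:density} as well.

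\textit{Step 5: estimates for the optimal marking.} We use \eqref{bad} to bound $\E|B|$ and $N\gamma$ by $\cE^*$.

Consider first the second line of \eqref{identity}. We have $-n\cdot\nabla_j\Psi\le\sum_{i\in G}|\nabla\psi_{ji}|-2r_0$. Its conditional expectation given $(B,x_B)$ is at most $Cr-2r_0\le0$, so the boundary term is nonpositive. The terms with $b_j^G$ and $\Delta_j\Psi$ are at most $C\E|B|$, by \eqref{squares} and Lemma \ref{lem:chi}(a). By the definition of $\cV_B$ and Lemma \ref{lem:chi}(b),
\begin{equation}\label{gain}
\E\sum_{j\in B}b_j^B\cdot\nabla_j\Psi\le(-1+C'\delta)\,\E\cV_B+C\E|B| .
\end{equation}

In $\sum_i\nabla\log v(x_i)\cdot\theta_i$, the part $-\nabla\Xi(x_i)$ of $\theta_i$ contributes at most $Ct^{-1/2}\E|B|\,N\int|\nabla\chi|$. The other parts are antisymmetric in pairs of good particles, and they contribute at most $C\Omega(t)$ by Lemma \ref{lem:density}.

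We turn to \eqref{young}. Since $|\Lambda_i|\le2|\cF(x_i)|+C\ell+C(|B|+1)/N$, Lemma \ref{lem:field} gives $\E\sum|\Lambda_i|^2\le C\cE^*$. By \eqref{squares} and its refinement, $\E\sum|\be_i|^2\le CN\gamma$; if $h=0$, then $\ba/\chi=\nabla(w_\ell+\psi)$ and $\E\sum|\ba_i|^2\le CN$. Lemmas \ref{lem:density} and \ref{lem:chi}(b),(c) give
\begin{gather*}
\E\sum_{i\in G}\big(|\nabla\Xi|^2+|\nabla W||\nabla\Xi|\big)(x_i)\le C'\delta\,\E\cV_B+C\E|B|,\\
\E\sum_i|\tau_i|^2+\E^\partial\sum_i|\tau_i|\le CN\gamma\,\E\Big[\int_D\zeta^{1/2}\cT^2+\int_{\partial D}\cT\Big]\le C\E|B| .
\end{gather*}
These also bound the boundary term of \eqref{force} and its term with $|Y_i||\nabla\Xi|$.

For the rest of \eqref{force}, use $N\int_D(|\nabla W|+|\Delta W|)\le C|B|$ and $|\tau_k|\le|\nabla W(x_i)|+|\nabla W(x_k)|$ for a dimer $\{i,k\}$. Together with $|\nabla\rho|\le Ct^{-1/2}$, $N\int|\nabla\chi|\le C$, \eqref{admissible} and Lemma \ref{lem:density}, these bound the remaining terms by $Ct^{-1/2}\E|B|$. In the same way, using $\int\zeta|\nabla\Xi|\le N\int|\nabla\chi|$, the terms of \eqref{flux} containing $|\ba_{ik}|$ are at most $Ct^{-1/2}N^2\int|\ba|$.

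The total coefficient of $\E\cV_B$ is $-1+C'\delta$. Here $C'$ is independent of $\delta$ because $M$ is. We fix $\delta$ so that this coefficient is negative.
\end{proof}

In each application below, $D^+\cE$ is bounded by a continuous function of $t>0$, so the inequality can be integrated.

\begin{lem}\label{lem:initial}
We have $\cE^*(t)\le CN\gamma$ for $0<t\le\min(\gamma,T)$. If $\gamma<T$, then $\int_\gamma^T\Omega\le CN\gamma\log(2+1/\gamma)$, and $\int_\gamma^T\Omega\le CN\gamma$ if $\rho_0\in H^1(D)$.
\end{lem}

\begin{proof}
Replacing $h$ by zero increases $\cE$, so for the first claim we may take $h=0$. By Girsanov's formula, the entropy of $f_t$ relative to $\rho_t^{\otimes N}$ tends to zero as $t\to0$. The marking $B=\emptyset$ therefore gives $\limsup_{t\to0}\cE(t)\le CN^2\int\psi\le CN\gamma$. Also $\Omega(t)\le CNrt^{-1/2}$ by Lemma \ref{lem:chi}(a). Proposition \ref{prop:growth} and Gronwall's lemma give $\cE^*(t)\le CN(\gamma+t+r\sqrt t)$, and $r^2\le\gamma$.

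For the second claim, note that
\[
\rho(x)\rho(y)|\nabla\log v(x)-\nabla\log v(y)|\le C|\nabla v(x)-\nabla v(y)|+C|v(x)-v(y)||\nabla v(x)| .
\]
Integrate with $x-y$ fixed and use the convexity of $D$ and \eqref{admissible}. This gives $\Omega\le CN\gamma(\|\nabla^2v\|_2+\|\nabla v\|_2^2)$, and Lemma \ref{lem:rho} applies.
\end{proof}

\section{Propagation of chaos}\label{sec:chaos}

\subsection{Proof of Theorem \ref{main}}
Take $\ell=\max(\eps,N^{-1/d})$ and $h=e^{w_\ell}-\chi$, so that $\Gamma=e^{w_\ell}$ and $\ba=0$. Since $w_\ell$ is radial and nonincreasing,
\begin{equation}\label{mass}
\frac Nd\int_{\R^d}|x||\nabla e^{w_\ell}|=N\int_{\R^d}(e^{w_\ell}-1)\le\kappa+N\int_{\R^d}w_\ell\le\kappa+C\ell^2 .
\end{equation}
By Lemmas \ref{lem:kappa} and \ref{lem:chi}(a), the first condition in \eqref{admissible} holds with $\gamma=Ce_N$. We may assume $\gamma\le1$, since otherwise the theorem is trivial. The second condition holds for $d\ge3$ because $e^{w_\ell}\le C$ on $\{|x|\ge r\}$. It holds for $d=2$ because $|\nabla e^{w_\ell}|\le CN^{-1}|x|^{-3/2}$.

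Proposition \ref{prop:growth} now applies with $\mathcal J=0$. By Lemma \ref{lem:initial} and Gronwall's lemma, $\cE^*(t)\le CN\gamma\log(2+1/\gamma)$ on $(0,T]$, without the logarithm if $\rho_0\in H^1(D)$. Lemma \ref{lem:field} gives the theorem for $t>0$, and continuity gives it for $t=0$. \qed

\subsection{Bound pairs and the proof of Theorem \ref{converse}}
Let
\[
\cV^\eps=\sum_{i\ne k}|x_{ik}||\nabla w_{ik}|\,1_{\{|x_{ik}|\le\eps\}}
\]
be the virial of the pairs inside the cutoff radius. We first show that, for every bounded solution and every small fixed $t>0$,
\begin{equation}\label{defect}
\liminf_{N}\frac1N\int_0^t\E\,\cV^\eps(X_s)\,ds\ge ct^3 .
\end{equation}
The idea is to use a weight $h$ which contains too few dimers. The flux $\ba$ then makes the entropy decrease unless pairs accumulate, while $\cE^*$ cannot become negative.

\textit{Step 1: choice of $h$.} By Lemma \ref{lem:kappa}, $N\sigma^de^\Theta\ge c$ and $N\sigma^d\to0$. So $\Theta\to\infty$ and $\sigma\ll\eps\ll r$. Take $\ell=N^{-1/(2d)}$. Then $0\le w-w_\ell\le o(1)$, and \eqref{well} holds for $w_\ell$ as well.

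We regard radial functions as functions of $s=|x|$. Put
\[
a(s)=\frac{|(V_\sigma-V_\ell)'(s)|}{N-1},\qquad\Gamma_1(s)=\int_0^se^{w_\ell(s)-w_\ell(s')}a(s')\,ds' .
\]
By Newton's theorem, $|w_\ell'|\le a\le CN^{-1}s(s+\sigma)^{-d}$, and $a=|w_\ell'|$ for $s\ge\eps$. For $s\le\eps$, \eqref{well} gives $a/|w_\ell'|\le C\eps^d(s+\sigma)^{-d}$ and $w_\ell(s/2)-w_\ell(s)\ge cs^2/\sigma^2$. Splitting the integral at $s/2$, we find
\[
\Gamma_1(s)\le C\eps^d(s+\sigma)^{-d}\quad(s\le\eps),\qquad\Gamma_1(s)=1+(\Gamma_1(\eps)-1)e^{w_\ell(s)-w_\ell(\eps)}\quad(s\ge\eps).
\]
In particular $\Gamma_1(\ell)\to1$ and $\Gamma_1\le C$ for $s\ge\eps$. Since $\Gamma_1'=\Gamma_1w_\ell'+a$, also
\begin{equation}\label{Gamma1}
|\Gamma_1'(s)|\le CN^{-1}s^{1-d}\,1_{\{s\le\ell\}} .
\end{equation}

Fix a small $\gamma>0$, independent of $N$. With a small constant $c_1$, set
\[
\lambda=\frac{c_1\gamma}{N\sigma^de^\Theta}\le\frac14,\qquad\beta=\frac{1-\lambda}{\Gamma_1(\ell)},\qquad\Gamma=\lambda e^{w_\ell}+\beta\Gamma_1 .
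\]
Then $\Gamma=1$ for $s\ge\ell$, and $\frac12\le\beta\le2$ for large $N$. From $a\ge|w_\ell'|$ we get $\Gamma_1\ge1-e^{w_\ell-w_\ell(0)}$. As $\lambda e^{w_\ell(0)}\to\infty$, it follows that $\Gamma\ge\beta$ everywhere. In particular $\beta\le1$. For $s\ge\eps$ we thus have $\Gamma=\beta+(1-\beta)e^{w_\ell}\ge1>\chi$. For $s\le\eps$ we have $\Gamma\ge\frac12>\chi$, because $\eps\ll r$.

So $h=\Gamma-\chi$ is positive. By \eqref{mass}, \eqref{Gamma1} and Lemmas \ref{lem:kappa} and \ref{lem:chi}(a),
\[
N\int(h+|x||\nabla h|+|x||\nabla\chi|)\le C\lambda\kappa+o(1)\le Cc_1\gamma+o(1).
\]
On $\{|x|\ge r\}$ we have $\Gamma\le C$ and $|\nabla\Gamma|\le CN^{-1}|x|^{1-d}$. Hence \eqref{admissible} holds for small $c_1$ and large $N$. The flux $\ba=\beta\nabla(V_\sigma-V_\ell)/(N-1)$ points to the origin, and
\[
-\dv\ba=\frac{\beta\,(J_\sigma-J_\ell)}{\nu(N-1)},\qquad N\int|\ba|\le C\ell .
\]

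\textit{Step 2: proof of \eqref{defect}.} We estimate \eqref{J}, beginning with the part containing $J_\ell$. Let $m$ be the number of monomers. By \eqref{density} and \eqref{bad}, $\E(N-m)\le C\cE^*$. Partition space into cubes of side $c\ell$, so small that $J_\ell(x-y)\ge c\ell^{-d}$ for $x,y$ in the same cube. The Cauchy--Schwarz inequality and $\chi\le1$ give
\[
\frac\beta{\nu(N-1)}\,\E\sum_{i\ne k\ \mathrm{monomers}}\frac{J_\ell(x_{ik})}{\chi_{ik}}\ge\frac{c\,\E m^2}N-C\ell^{-d}\ge2c_0N-C\cE^*-o(N),
\]
where $c_0>0$ does not depend on $\gamma$.

In the part containing $J_\sigma$, the pairs with $|x_{ik}|<\vartheta\sigma$ contribute at most $CN\vartheta^d$, by \eqref{density}. Fix $\vartheta$ so that this is at most $c_0N$. Given $(B,x)$, the probability that $i$ and $k$ are both monomers is at most $\chi_{ik}/\Gamma_{ik}$. For $\vartheta\sigma\le|x|\le\sigma$ we have $\Gamma\ge\lambda e^{w_\ell}\ge c\gamma/(N\sigma^d)$ and, by \eqref{well}, $|x||\nabla w|\ge c$. The other pairs therefore contribute at most $C\gamma^{-1}\E\cV^\eps$.

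Proposition \ref{prop:growth} now gives
\[
D^+\cE\le Ct^{-1/2}(\cE^*+o(N))+C\Omega+C\gamma^{-1}\E\cV^\eps-c_0N .
\]
Integrate from $\gamma$ to $t$. The integrating factor lies between $1$ and $C$, so Lemma \ref{lem:initial} yields
\[
0\le\cE^*(t)\le CN\gamma\log(2+1/\gamma)+\frac C\gamma\int_0^t\E\cV^\eps\,ds-c_0N(t-\gamma)+o(N).
\]
The choice $\gamma=t^2$ proves \eqref{defect}.

\textit{Step 3: the second moment.} Suppose that $\sup_{t\le T}\E\cW_1(\mu_t,\rho_t)\to0$ along a subsequence. Let $\cV$ be the virial of all $N$ particles. It\^o's formula and \eqref{convex} give
\[
\frac1N\int_0^t\E\cV\,ds\le2dt+\int|x|^2\rho_0-\E\int|x|^2d\mu_t .
\]
Let $Y$ be the reflected diffusion with drift $\nabla U$ and initial density $\rho_0$, and let $L$ be its boundary process. The law of $Y_t$ is $\rho_t$, and
\[
I:=\int_0^t\!\iint|x-y||\nabla V(x-y)|\rho_s(x)\rho_s(y)\,dx\,dy\,ds=2dt+\int|x|^2(\rho_0-\rho_t)-2\,\E\int_0^tY\cdot n(Y)\,dL .
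\]
Approximate $|x||\nabla V(x)|$ from below by Lipschitz functions vanishing near the origin. The assumed convergence then gives $\liminf\frac1N\int_0^t\E(\cV-\cV^\eps)\,ds\ge I$. Consequently,
\[
\limsup\frac1N\int_0^t\E\cV^\eps\,ds\le2\,\E\int_0^tY\cdot n(Y)\,dL .
\]
The process $Y$ has bounded drift and starts at a positive distance from $\partial D$. It reaches $\partial D$ before time $t$ with probability at most $Ce^{-c/t}$. It\^o's formula for $|Y|^2$, applied from the hitting time, bounds the right-hand side by $C$ times this probability. For small $t$ this contradicts \eqref{defect}. \qed

\subsection{Proof of Corollary \ref{threshold}}
Theorem \ref{main} shows that (ii) implies (i). If (ii) fails, Theorem \ref{converse} applies along a subsequence to any short-time solution with compactly supported data, so (i) fails.

To compare (ii) and (iii), use Lemma \ref{lem:kappa}. Along any subsequence with $\Theta\le\frac1{d-2}\log N$ both conditions hold, and along any subsequence with $\Theta\ge\frac3{d-2}\log N$ both fail. In the remaining range $\Theta\asymp\log N$, so $\log(N\sigma^de^\Theta)$ differs from the expression in (iii) by a bounded amount. \qed

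\end{document}
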